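\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prim}{\mathbb{P}_d^\star}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cr}{\mathcal{C}_r}
\newcommand{\Cl}{\mathcal{C}_l}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ttau}{\boldsymbol{\tau}}
\newcommand{\pphi}{\boldsymbol{\varphi}}
\newcommand{\un}{\boldsymbol{1}}
\newcommand{\Icrit}{I_{\mathrm{crit}}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the asymptotic formula\\ for the number of zonotopes}
\author{Claude}
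\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodini and Buffi\`ere recently found an asymptotic equivalent for the number of lattice zonotopes inscribed in $[0,n]^d$. We give a short, self-contained proof of their theorem, in every dimension $d\geq 2$ and with all its constants. It starts from one identity, which expresses the logarithm of the generating function through a product of hyperbolic cotangents. The estimates in several variables then come down to a termwise limit and a geometric series, and no Eulerian polynomials, Barnes zeta functions or admissibility theorem are needed. We also give closed formulas for the coefficients of the polynomial in the exponent.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

How many convex lattice polytopes of a given size are there? The question goes back to Arnold \cite{Arnold}, who measured polygons by their area, and the version in which the polytope is confined to a box is due to Vershik \cite{Vershik}. In the plane, the basic objects are the convex lattice chains from $(0,0)$ to $(n,n)$. B\'ar\'any \cite{Barany}, Sinai \cite{Sinai} and Vershik \cite{Vershik} proved that the logarithm of their number is equivalent to $3(\zeta(3)/\zeta(2))^{1/3}n^{2/3}$. Equivalents for the number itself came two decades later, from the work of Bodini, Duchon, Jacquot and Mutafchiev on polyominoes \cite{BDJM} and from that of Bureaux and Enriquez \cite{BE}, who relied on a local limit theorem of Bogachev and Zarbaliev \cite{BZ}. At this level of precision, the zeros of the Riemann zeta function enter the answer.

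In higher dimensions, the role of chains is played by \emph{lattice zonotopes}, the Minkowski sums of finitely many segments with endpoints in $\Z^d$. For those lying in a cone and ending at a given point, B\'ar\'any, Bureaux and Lund \cite{BBL} found the limit shape and the logarithmic asymptotics of the count, and Buffi\`ere and Marchal \cite{BM} described the fluctuations. Following a preprint of Buffi\`ere \cite{Buffiere}, Bodini and Buffi\`ere \cite{BB} obtained a true equivalent for zonotopes in a cube. The purpose of this paper is to give a simpler proof of their result.

\begin{thm}[Bodini and Buffi\`ere]\label{thm_intro}
Fix $d\geq 2$, and let $z_d(n)$ count the lattice zonotopes inscribed in $[0,n]^d$. As $n\to\infty$,
\begin{equation}\label{eq_main}
z_d(n)\sim \alpha_d\, e^{\gamma_d}\, n^{\beta_d}\exp\left(\widehat{Q}_d\big(n^{\frac{1}{d+1}}\big)+\Icrit(d,n)\right).
\end{equation}
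Here $\alpha_d$, $\beta_d$, $\gamma_d$ are real constants, $\widehat{Q}_d$ is a polynomial of degree $d$ vanishing at $0$, and $\Icrit(d,n)$ is a contour integral around the non-trivial zeros of $\zeta$. They are all specified in Theorem~\ref{thm_full}.
\end{thm}

The leading term of $\widehat{Q}_d(X)$ is $(d+1)\kappa_d^{1/(d+1)}X^d$, where
$$\kappa_d=\frac{2^{d-1}\zeta(d+1)}{\zeta(d)}.$$
Table~\ref{tab} displays the first cases.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\kappa_d$ & $\beta_d$ & $\gamma_d$ & $\widehat{Q}_d(X)$\\
\hline
$d=2$ & $\frac{12\zeta(3)}{\pi^2}$ & $-\frac{11}{9}$ & $0$ & $3\kappa_2^{1/3}X^2$\\
\hline
$d=3$ & $\frac{2\pi^4}{45\zeta(3)}$ & $-\frac{13}{8}$ & $0$ & $4\kappa_3^{1/4}X^3$\\
\hline
$d=4$ & $\frac{720\zeta(5)}{\pi^4}$ & $-\frac{521}{225}$ & $-\frac{8\zeta(3)^2}{225\zeta(5)}$ & $5\kappa_4^{1/5}X^4+\frac{16\zeta(3)}{\pi^2}\kappa_4^{-2/5}X^2$\\
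\hline
\end{tabular}
\caption{Some of the constants of Theorem~\ref{thm_intro} in low dimension.}
\label{tab}
\end{table}

\begin{rem}
Apart from standard analysis, we use only textbook properties of $\Gamma$ and $\zeta$, which are stated where they are needed. No result of \cite{BB} is assumed. The theorems of that paper on the diameter and the generators of a random zonotope are not revisited here.
\end{rem}

\subsection{The method and its sources}

Like the proof in \cite{BB}, ours combines Cauchy's formula with a Mellin integral on the diagonal. In \cite{BB}, this integral is computed through Eulerian polynomials. The partial derivatives of the logarithm of the generating function come from a second Mellin integral, in $d$ parameters, for which a sum of Barnes zeta functions has to be continued and bounded together with its derivatives. The five conditions of the admissibility theorem of Gittenberger and Mandlburger \cite{GM} are then verified, and the exact saddle point is compared with an approximate one. Three observations replace these steps.

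\begin{itemize}
\item M\"obius inversion writes the logarithm of the generating function as a series of elementary functions, valid for \emph{complex} arguments. After rescaling, one can pass to the limit term by term. Since the convergence is that of holomorphic functions, it extends to all derivatives with no further estimate. The same series gives the Mellin integral on the diagonal at once.
\item Away from the real point, Cauchy's integrand is bounded by summing a single geometric series.
\item Cauchy's integral can be evaluated directly at the saddle point of the polar part of the logarithm, so the exact saddle point never appears.
\end{itemize}

Several ingredients are borrowed. M\"obius inversion was applied to Sinai's planar model in \cite[Section~3]{BZ}, to estimate moments at real parameters. The contour around the zeros of $\zeta$, and its use in Proposition~\ref{prop_diagonal}, come from \cite[Lemma~2.2]{BE}. The function $H$ below appears in expanded form in \cite{BB}, as do the polynomials $P_d$ and their recurrence. The vectors $(r,1,0,\dots,0)$ are also used there for the tail bound, through a case analysis on arithmetic progressions. The saddle-point scheme is Hayman's \cite{Hayman}, and the idea of running it with dominated convergence at an approximate saddle point is due, in one variable, to B\'aez-Duarte \cite{Baez}.

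The paper proceeds as follows. Section~\ref{sec_class} recalls the generating function, and Section~\ref{sec_coprime} proves the basic identity. Section~\ref{sec_analysis} draws from it a scaling limit and an expansion on the diagonal. The theorem is proved in Section~\ref{sec_proof}. Section~\ref{sec_explicit}, which is not needed for the proof, gives closed formulas for $\widehat{Q}_d$ and $\gamma_d$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The class of zonotopes and its generating function}\label{sec_class}

The dimension $d\geq 2$ is fixed, and implied constants may depend on it. We write $\un=(1,\dots,1)$ and $[\vv]=(|v_1|,\dots,|v_d|)$, and $\|\cdot\|$ is the Euclidean norm.

As in \cite{BB}, zonotopes are counted up to translation and need not be full-dimensional. The widths of $Z=\sum_i[\mathbf{0},\vv_i]$ along the coordinate axes are the coordinates of $\sum_i[\vv_i]$, and $Z$ is \emph{inscribed} in $[0,n]^d$ when they all equal $n$.

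Let $\Prim$ be the set of vectors of $\Z^d$ whose coordinates have gcd $1$ and whose first non-zero coordinate is positive. By merging parallel segments, we can write any lattice zonotope $Z$, up to translation, as $\sum_{\vv\in\Prim}[\mathbf{0},\omega(\vv)\vv]$, where the $\omega(\vv)$ are non-negative integers and almost all zero. These integers are determined by $Z$. Indeed, a linear form chosen generically among those vanishing at $\vv$ is maximal on a face of $Z$ which is a translate of $[\mathbf{0},\omega(\vv)\vv]$. Consequently $z_d(n)$ is the coefficient of $x_1^n\cdots x_d^n$ in
$$Zon_d(\xx)=\prod_{\vv\in\Prim}\big(1-\xx^{[\vv]}\big)^{-1}.$$
Let $U=\{\ttau\in\C^d:\Re\tau_j>0\text{ for all }j\}$. For $\ttau\in U$ we have $Zon_d(e^{-\tau_1},\dots,e^{-\tau_d})=\exp\LL(\ttau)$, where
\begin{equation}\label{eq_L}
\LL(\ttau)=\sum_{\vv\in\Prim}\sum_{m\geq 1}\frac{1}{m}\,e^{-m\ttau\cdot[\vv]}.
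\end{equation}
The series converges absolutely and locally uniformly, so $\LL$ is holomorphic on $U$. It is symmetric in $\tau_1,\dots,\tau_d$. We put $\ell(\theta)=\LL(\theta\un)$ for $\theta>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Series representation of sums over coprime vectors}\label{sec_coprime}

Without the coprimality condition, the sum over $\vv$ factors:
$$H(\ttau):=\frac12\sum_{\vv\in\Z^d\setminus\{\mathbf{0}\}}e^{-\ttau\cdot[\vv]}=\frac12\Bigg(\prod_{j=1}^d\coth\frac{\tau_j}{2}-1\Bigg).$$
The function $t^dH(t\un)$ has finite limits at $0$ and $+\infty$, so it is bounded on $(0,+\infty)$. Taking absolute values in the series, we get
\begin{equation}\label{eq_Hbound}
|H(\ttau)|\leq H(t\un)\leq Ct^{-d},\qquad\text{where } t=\min_j\Re\tau_j .
\end{equation}

\begin{prop}\label{prop_mobius}
Let $\mu$ be the M\"obius function. For all $\ttau\in U$,
\begin{equation}\label{eq_mobius}
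\LL(\ttau)=\sum_{k,m\geq 1}\frac{\mu(k)}{m}\,H(km\ttau).
\end{equation}
\end{prop}

\begin{proof}
For $\vv\neq\mathbf{0}$, the sum of $\mu(k)$ over the divisors $k$ of $\gcd(\vv)$ is $1$ if $\gcd(\vv)=1$, and $0$ otherwise. As $\Prim$ contains one vector from each pair $\pm\vv$ with gcd $1$, this gives $\sum_{\vv\in\Prim}e^{-\ttau\cdot[\vv]}=\sum_k\mu(k)H(k\ttau)$. Insert this in \eqref{eq_L}. All the series converge absolutely, by \eqref{eq_Hbound} and because $d\geq 2$.
\end{proof}

On the diagonal, $H(t\un)=\sum_{r\geq 1}P_d(r)e^{-rt}$, where $2P_d(r)$ is the number of $\vv\in\Z^d$ with $|v_1|+\dots+|v_d|=r$. Sorting these vectors by their number $j$ of non-zero coordinates shows that
$$P_d(r)=\sum_{j=1}^d\binom{d}{j}2^{j-1}\binom{r-1}{j-1}=:\sum_{\delta=0}^{d-1}p_{d,\delta}\,r^\delta$$
is a polynomial, with $p_{d,d-1}=2^{d-1}/(d-1)!$. The derivative of $\coth^d(t/2)$ is $\frac d2\big(\coth^{d-1}(t/2)-\coth^{d+1}(t/2)\big)$, so that
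$$P_{d+1}(r)=\frac{2r}{d}P_d(r)+P_{d-1}(r),\qquad P_0=0,\quad P_1=1 .$$
By induction, for $0\leq\delta<d$, the coefficient $p_{d,\delta}$ is positive if $d-\delta$ is odd and zero otherwise. The Dirichlet series $\sum_r P_d(r)r^{-s}$ converges absolutely for $\Re s>d$, and its sum is
$$D(s)=\sum_{\delta=0}^{d-1}p_{d,\delta}\,\zeta(s-\delta).$$
This is the function denoted by $\mathbf{\Pi}_d(\zeta)$ in \cite{BB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Asymptotics of the generating function}\label{sec_analysis}

We read \eqref{eq_mobius} in two ways: to first order in $d$ complex variables, and then more precisely in one real variable.

\subsection{Scaling limit and partial derivatives}

\begin{lem}\label{lem_scaling}
As $\theta\to0^+$,
$$f_\theta(\zz):=\theta^d\LL(\theta\zz)\longrightarrow\frac{\kappa_d}{z_1\cdots z_d}$$
uniformly on compact subsets of $U$, and the same holds for all partial derivatives in $\zz$.
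\end{lem}

\begin{proof}
Let $K\subset U$ be compact. For fixed $k$ and $m$, the formula for $H$ shows that $\theta^dH(km\theta\zz)$ tends to $2^{d-1}(km)^{-d}/(z_1\cdots z_d)$ uniformly on $K$. By \eqref{eq_Hbound}, it is bounded on $K$ by $C_K(km)^{-d}$ for every $\theta$. We may therefore take the limit term by term in \eqref{eq_mobius}, and $\sum_{k,m}\mu(k)m^{-1}(km)^{-d}=\zeta(d+1)/\zeta(d)$. The derivatives converge by Weierstrass's theorem on limits of holomorphic functions.
\end{proof}

\subsection{Expansion on the diagonal}\label{subsec_diagonal}

Write $s=\sigma+it$, and set
$$M(s)=\Gamma(s)\,\frac{\zeta(s+1)\,D(s)}{\zeta(s)}.$$
We need the classical zero-free region \cite[Theorem~3.8 and (3.11.8)]{Titchmarsh}: if $A\in(0,\frac14)$ is small enough, then $\zeta$ has no zero and $1/\zeta(s)=O(\log(2+|t|))$ for $\sigma\geq 1-A/\log(2+|t|)$. Fix such an $A$ and consider the curves
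$$\Cr:\ \sigma=1-\frac{A}{\log(2+|t|)},\qquad\qquad \Cl:\ \sigma=\frac{A}{\log(2+|t|)},$$
the first oriented upwards and the second downwards. By the functional equation, $1/\zeta$ is also holomorphic and of polynomial growth between the line $\sigma=-\frac12$ and $\Cl$. In vertical strips, $\zeta$ has polynomial growth and $\Gamma$ decays like $e^{-\pi|t|/2}$ up to a power of $|t|$. Hence $M(s)=O(e^{-|t|})$ as $|t|\to\infty$, both between $\sigma=-\frac12$ and $\Cl$ and between $\Cr$ and $\sigma=d+1$. This justifies the contour shifts below, as well as the definition
$$I_{\mathrm{crit},d}(\theta)=\frac{1}{2i\pi}\int_{\Cr\cup\Cl}M(s)\,\theta^{-s}\,ds,$$
whose value does not change when $A$ is decreased. Finally, let
$$L_d(\theta)=\sum_{\delta=2}^d c_\delta\,\theta^{-\delta},\qquad c_\delta=p_{d,\delta-1}\,(\delta-1)!\,\frac{\zeta(\delta+1)}{\zeta(\delta)}.$$
Note that $c_d=\kappa_d$, that $c_\delta\geq 0$, and that $c_\delta=0$ when $d-\delta$ is odd.

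\begin{prop}\label{prop_diagonal}
As $\theta\to0^+$, the remainder $R=\ell-L_d$ satisfies
\begin{align}
R(\theta)&=I_{\mathrm{crit},d}(\theta)+2D(0)\log(2\pi\theta)-2D'(0)+O(\theta^{1/2}),\label{eq_R}\\
R'(\theta)&=o(\theta^{-2}).\label{eq_Rprime}
\end{align}
\end{prop}

\begin{proof}
By \eqref{eq_mobius}, $\ell(\theta)=\sum_{k,m,r\geq1}\mu(k)m^{-1}P_d(r)e^{-kmr\theta}$. Apply the formula $e^{-y}=\frac{1}{2i\pi}\int_{\sigma=d+1}\Gamma(s)y^{-s}ds$ to each term. By absolute convergence,
$$\ell(\theta)=\frac{1}{2i\pi}\int_{\sigma=d+1}M(s)\,\theta^{-s}\,ds.$$
Move the line to $\Cr$. The quotient $D/\zeta$ is regular at $s=1$, so the only poles crossed lie in $\{2,\dots,d\}$, and the residue at $s=\delta$ is $c_\delta\theta^{-\delta}$. Thus
$$R(\theta)=\frac{1}{2i\pi}\int_{\Cr}M(s)\,\theta^{-s}\,ds,\qquad \theta^2R'(\theta)=-\frac{1}{2i\pi}\int_{\Cr}s\,M(s)\,\theta^{1-s}\,ds.$$
Since $\sigma<1$ on $\Cr$, dominated convergence gives \eqref{eq_Rprime}.

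The difference $R(\theta)-I_{\mathrm{crit},d}(\theta)$ is the integral of $\frac{1}{2i\pi}M(s)\theta^{-s}$ along $\Cl$, taken upwards. Move this curve to the line $\sigma=-\frac12$, where the integral is $O(\theta^{1/2})$. The only pole crossed is $s=0$. There $\Gamma(s)\zeta(s+1)=s^{-2}+O(1)$, so the residue is the derivative at $0$ of $D(s)\theta^{-s}/\zeta(s)$. As $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log(2\pi)$, it equals $2D(0)\log(2\pi\theta)-2D'(0)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main theorem}\label{sec_proof}

\subsection{Gaussian evaluation of Cauchy's integral}

\begin{prop}\label{prop_gauss}
Let $n\to\infty$, and let $\theta=\theta(n)\to0^+$ be such that $\varepsilon:=\theta^{1+d/2}\big(n+\ell'(\theta)/d\big)$ tends to $0$. Then
$$z_d(n)\sim\frac{\theta^{d(d+2)/2}}{\sqrt{(d+1)(2\pi\kappa_d)^d}}\;e^{\ell(\theta)+dn\theta}.$$
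\end{prop}

\begin{proof}
Cauchy's formula on the torus $x_j=e^{-\theta-i\varphi_j}$ reads
\begin{equation}\label{eq_cauchy}
z_d(n)=\frac{e^{\ell(\theta)+dn\theta}}{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{\Phi(\pphi)}\,d\pphi,
\end{equation}
where $\Phi(\pphi)=\LL(\theta\un+i\pphi)-\ell(\theta)+in\,\un\cdot\pphi$. We split the integral at $\|\pphi\|=c\theta$, for a constant $c\in(0,1]$ chosen below.

\emph{The central part.} Put $\pphi=\theta^{1+d/2}\uu$, so that $\LL(\theta\un+i\pphi)=\theta^{-d}f_\theta(\un+i\theta^{d/2}\uu)$. By symmetry, each first partial derivative of $\LL$ at $\theta\un$ equals $\ell'(\theta)/d$. By Lemma~\ref{lem_scaling}, the real matrix $B_\theta$ of second derivatives of $f_\theta$ at $\un$ tends to $B=\kappa_d(I+J)$, where $I$ is the identity and $J$ is the all-ones matrix. The eigenvalues of $B$ are $\kappa_d$, with multiplicity $d-1$, and $(d+1)\kappa_d$. By the same lemma, the third derivatives of $f_\theta$ stay bounded on compact subsets of $U$. Taylor's formula therefore gives, uniformly for $\|\pphi\|\leq\theta$,
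$$\Phi(\pphi)=i\varepsilon\,\un\cdot\uu-\tfrac12\,\uu^{\intercal}B_\theta\uu+O\big(\theta^{d/2}\|\uu\|^3\big).$$
For fixed $\uu$, this tends to $-\frac12\uu^{\intercal}B\uu$. For $\|\pphi\|\leq c\theta$, the error term is $O(c\|\uu\|^2)$. So we can fix $c$ such that $\Re\Phi\leq-\frac14\kappa_d\|\uu\|^2$ on this ball for all small $\theta$. In the variable $\uu$, the ball has radius $c\theta^{-d/2}\to\infty$, and dominated convergence yields
\begin{equation}\label{eq_central}
\theta^{-d(d+2)/2}\int_{\|\pphi\|\leq c\theta}e^{\Phi(\pphi)}\,d\pphi\longrightarrow\int_{\R^d}e^{-\frac12\uu^{\intercal}B\uu}\,d\uu=\sqrt{\frac{(2\pi)^d}{(d+1)\kappa_d^d}} .
\end{equation}

\emph{The tail.} Let $\|\pphi\|>c\theta$. By symmetry we may assume $|\varphi_1|\geq c\theta/\sqrt d$. With $q=e^{-\theta}$, formula \eqref{eq_L} gives
$$-\Re\Phi(\pphi)=\sum_{\vv\in\Prim}\sum_{m\geq1}\frac{q^{m\un\cdot[\vv]}}{m}\big(1-\cos(m\pphi\cdot[\vv])\big),$$
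a sum of non-negative terms. Keep only $m=1$ and $\vv=(r,1,0,\dots,0)$, $r\geq0$:
$$-\Re\Phi(\pphi)\geq\sum_{r\geq0}q^{r+1}\big(1-\Re e^{i(r\varphi_1+\varphi_2)}\big)\geq\frac{q}{1-q}-\frac{q}{|1-qe^{i\varphi_1}|}.$$
Now $|1-qe^{i\varphi_1}|^2=(1-q)^2+4q\sin^2(\varphi_1/2)$, and
$$|\sin(\varphi_1/2)|\geq\frac{|\varphi_1|}{\pi}\geq\frac{c\,(1-q)}{\pi\sqrt d}.$$
For small $\theta$ it follows that $|1-qe^{i\varphi_1}|\geq(1+c')(1-q)$, and hence that $-\Re\Phi(\pphi)\geq c''/\theta$, with constants $c',c''>0$. The tail thus contributes $O(e^{-c''/\theta})$ to the integral in \eqref{eq_cauchy}, which is negligible compared with the central part. The proposition follows from \eqref{eq_central}.
\end{proof}

\subsection{The saddle point of the polar part}

We will choose for $\theta$ the point where
$$F_d(n)=\min_{\theta>0}\big(L_d(\theta)+dn\theta\big)$$
is attained. This point $\hat\theta$ is the unique solution of $L_d'(\hat\theta)=-dn$, because $L_d$ is strictly convex. Put
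$$X=n^{\frac1{d+1}},\qquad\tilde\theta=\Big(\frac{\kappa_d}{n}\Big)^{\frac1{d+1}}=\frac{\kappa_d^{1/(d+1)}}{X}.$$
The value of $L_d(\theta)+dn\theta$ at $\tilde\theta$ is the polynomial
\begin{equation}\label{eq_Q}
Q_d(X)=(d+1)\,\kappa_d^{\frac{1}{d+1}}X^d+\sum_{\delta=2}^{d-1}c_\delta\,\kappa_d^{-\frac{\delta}{d+1}}X^\delta .
\end{equation}
Let $\lambda_d=c_{d-2}>0$ if $d\geq4$, and $\lambda_2=\lambda_3=0$.

\begin{lem}\label{lem_saddle}
We have $\hat\theta=\tilde\theta+O(\tilde\theta^3)$. For large $n$, $F_d(n)$ is a convergent Laurent series in $1/X$, and
\begin{equation}\label{eq_F}
F_d(n)=Q_d(X)-e_dX^{d-4}+O(X^{d-6}),\qquad e_d=\frac{(d-2)^2\lambda_d^2}{2d(d+1)}\,\kappa_d^{-\frac{2d-3}{d+1}}.
\end{equation}
\end{lem}

\begin{proof}
Set $\theta=\tilde\theta y$. Then $L_d(\theta)+dn\theta=\tilde\theta^{-d}G(\tilde\theta^2,y)$, where
$$G(w,y)=d\kappa_d\,y+\sum_{\delta=2}^dc_\delta\,w^{\frac{d-\delta}{2}}y^{-\delta}=\kappa_d(dy+y^{-d})+\lambda_d\,w\,y^{2-d}+\cdots$$
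is a polynomial in $w$. At $(0,1)$ we have $G_y=0$, $G_{yy}=d(d+1)\kappa_d$ and $G_{yw}=-(d-2)\lambda_d$. By the implicit function theorem, the equation $G_y=0$ has a solution
$$y(w)=1+\frac{(d-2)\lambda_d}{d(d+1)\kappa_d}\,w+O(w^2)$$
which is analytic near $0$. So $\hat\theta=\tilde\theta\,y(\tilde\theta^2)$ and $F_d(n)=\tilde\theta^{-d}G(\tilde\theta^2,y(\tilde\theta^2))$, which proves the first two claims. Taylor's formula at the critical point $y(w)$ gives
$$G(w,1)-G(w,y(w))=\frac{(d-2)^2\lambda_d^2}{2d(d+1)\kappa_d}\,w^2+O(w^3).$$
Taking $w=\tilde\theta^2$ and multiplying by $\tilde\theta^{-d}$, we obtain \eqref{eq_F}.
\end{proof}

As in \cite{BB}, we let $\widehat{Q}_d(X)$ be the part of this Laurent series with positive powers of $X$, and $\gamma_d$ its constant term. Thus
\begin{equation}\label{eq_Qhat}
F_d(n)=\widehat{Q}_d(X)+\gamma_d+o(1).
\end{equation}

\subsection{The main theorem with its constants}

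The following is \cite[Theorem~5.7]{BB}, and it contains Theorem~\ref{thm_intro}. Its last part refers to a theorem of Valiron \cite[Theorem~9.7]{Titchmarsh}: there are $a>0$ and numbers $T_k\in(k,k+1)$ such that, for large $k$, $|\zeta(\sigma\pm iT_k)|>T_k^{-a}$ whenever $-1\leq\sigma\leq2$.

\begin{thm}\label{thm_full}
Let $d\geq2$.
\begin{enumerate}
\item[(i)] The equivalent \eqref{eq_main} holds with $\widehat{Q}_d$ and $\gamma_d$ as in \eqref{eq_Qhat}, with $\Icrit(d,n)=I_{\mathrm{crit},d}\big((\kappa_d/n)^{1/(d+1)}\big)$, and with
$$\alpha_d=\frac{\kappa_d^{\frac{d+4D(0)}{2(d+1)}}\,(2\pi)^{2D(0)}\,e^{-2D'(0)}}{(2\pi)^{d/2}\sqrt{d+1}},\qquad\beta_d=-\frac{d(d+2)+4D(0)}{2(d+1)}.$$
\item[(ii)] The polynomial $\widehat{Q}_d$ has degree $d$. Let $E_d=Q_d-\widehat{Q}_d$, with $Q_d$ as in \eqref{eq_Q}. Then $E_2=E_3=E_4=0$, $\gamma_2=\gamma_3=0$ and $\gamma_4=-\frac{8\zeta(3)^2}{225\zeta(5)}$. For $d\geq5$, the polynomial $E_d$ vanishes at $0$ and has leading term $e_dX^{d-4}$.
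\item[(iii)] If all the non-trivial zeros $\rho$ of $\zeta$ are simple, then
$$\Icrit(d,n)=\lim_{k\to\infty}\sum_{|\Im\rho|<T_k}\frac{\Gamma(\rho)\,\zeta(\rho+1)\,D(\rho)}{\zeta'(\rho)}\Big(\frac{n}{\kappa_d}\Big)^{\frac{\rho}{d+1}}.$$
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take $\theta=\hat\theta$. Since $L_d'(\hat\theta)=-dn$, the estimate \eqref{eq_Rprime} gives
$$\varepsilon=\hat\theta^{1+d/2}R'(\hat\theta)/d=o\big(\hat\theta^{d/2-1}\big)=o(1),$$
so Proposition~\ref{prop_gauss} applies. The exponent there is $\ell(\hat\theta)+dn\hat\theta=F_d(n)+R(\hat\theta)$. By \eqref{eq_Rprime} again and Lemma~\ref{lem_saddle}, $R(\hat\theta)-R(\tilde\theta)=o(\tilde\theta^{-2}\cdot\tilde\theta^3)=o(1)$. With \eqref{eq_R} and \eqref{eq_Qhat}, we arrive at
$$z_d(n)\sim\frac{\tilde\theta^{d(d+2)/2}\,(2\pi\tilde\theta)^{2D(0)}\,e^{-2D'(0)}}{\sqrt{(d+1)(2\pi\kappa_d)^d}}\,\exp\Big(\widehat{Q}_d(X)+\gamma_d+I_{\mathrm{crit},d}(\tilde\theta)\Big).$$
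Since $\tilde\theta=(\kappa_d/n)^{1/(d+1)}$, the fraction equals $\alpha_dn^{\beta_d}$.

(ii) This is read off from \eqref{eq_F}. For $d=4$, we have $P_4(r)=\frac43r^3+\frac83r$, so $\lambda_4=16\zeta(3)/\pi^2$ and $\gamma_4=-e_4=-\lambda_4^2/(10\kappa_4)$, which is the stated value.

(iii) Join $\Cl$ to $\Cr$ by horizontal segments at heights $\pm T_k$. Their contribution tends to $0$, by Valiron's bound and the decay of $\Gamma$. The only poles of $M$ between the two curves are zeros of $\zeta$, and the residue theorem gives the formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Computing the coefficients}\label{sec_explicit}

For $d=5$, Theorem~\ref{thm_full} gives $E_5(X)=e_5X$, with $\lambda_5=\frac{2\pi^4}{27\zeta(3)}$ and $\kappa_5=\frac{16\pi^6}{945\zeta(5)}$, in agreement with \cite{BB}. For $d\geq6$, that paper obtains $\widehat{Q}_d$ and $\gamma_d$ by solving the saddle-point equation order by order. Lagrange inversion, a familiar tool in such expansions (see for instance \cite{BFH}), gives them in closed form. Write $[t^j]$ for the coefficient of $t^j$, and let
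$$\psi(t)=-\frac{t^{d+1}}{d}L_d'(t)=\frac1d\sum_{\delta=2}^d\delta\,c_\delta\,t^{d-\delta}.$$
This is a polynomial of degree at most $d-2$, with $\psi(0)=\kappa_d$.

\begin{prop}
For $d\geq2$ and $1\leq j\leq d$,
$$[X^j]\,\widehat{Q}_d=\frac{d(d+1)}{j(d+1-j)}\,[t^{d-j}]\,\psi(t)^{1-\frac{j}{d+1}},\qquad\gamma_d=-\frac{d}{d+1}\,[t^d]\,\psi(t)\log\psi(t).$$
\end{prop}

\begin{proof}
Treat $n$ as a real variable, and put $u=1/X$ and $t=\hat\theta$. The saddle-point equation is $t=u\,\psi(t)^{1/(d+1)}$. Lagrange's formula \cite[Appendix~A.6]{FS} gives $[u^m]\,t=\frac1m[t^{m-1}]\psi^{m/(d+1)}$. Moreover $F_d'(n)=d\hat\theta$. Comparing the coefficients of $u^{d+1-j}$ in this identity proves the first formula.

In terms of $t$, we have $F_d(n)=F(t):=L_d(t)-tL_d'(t)$, which contains only negative powers of $t$. Also $u'/u=1/t-\frac{1}{d+1}(\log\psi)'$. Changing variables in the residue $\gamma_d=[u^{-1}]\,(F/u)$ and integrating by parts, we get
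$$\gamma_d=-\frac{1}{d+1}[t^{-1}]\,F\,(\log\psi)'=\frac{1}{d+1}[t^{-1}]\,F'\log\psi .$$
Here $F'=-tL_d''=d\,t^{-d}\psi'-d(d+1)\,t^{-d-1}\psi$. Finally $\psi'\log\psi=(\psi\log\psi-\psi)'$ and $[t^d]\psi=0$, so $[t^{d-1}]\psi'\log\psi=d\,[t^d]\psi\log\psi$. The second formula follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
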